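\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[height=22cm,width=15cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ldiv}{L^2_{\mathrm{div}}}
\newcommand{\tr}{\tilde r}
\newcommand{\tv}{\tilde v}
\DeclareMathOperator{\diverg}{div}

\title{A short proof of the controllability of the Navier-Stokes equation in a rectangle with a phantom force}
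\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coron, Marbach, Sueur and Zhang proved that a viscous incompressible fluid which adheres to the horizontal walls of a rectangle can be brought to rest in any time, from any state of finite energy, by acting on the vertical sides and adding a distributed force as small as desired in $L^1_t H^k_x$. We give a short, self-contained proof of their theorem.

The data is flushed by an exact shear flow. The stability of this flow follows from one weighted $L^2$ energy estimate, based on the inequalities of Hardy and Ladyzhenskaya. The proof needs no boundary layer expansion, no Littlewood-Paley theory and no Carleman estimate.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main result}

\subsection{Historical context}

J.-L.~Lions asked in \cite{Lions} whether a localized control can steer a viscous fluid to a prescribed state, however large the initial velocity. The main obstacle is the boundary layer that a fast flow creates along an uncontrolled wall. For Navier slip conditions it was overcome in \cite{CMS}. For the no-slip condition, Guerrero, Imanuvilov and Puel \cite{GIP2,GIP3} obtained approximate results with an additional force, small in a negative Sobolev norm. Coron, Marbach, Sueur and Zhang \cite{CMSZ} then showed that, in a rectangle, this ``phantom'' force can be made small in any Sobolev norm. A cylinder was treated in \cite{LSZ}. Very recently, Lions' problem was solved without any additional force by Huang, Liu and Zhuo \cite{HLZ} and by Liao, L\"u, Wang and Zhang \cite{LLWZ}; see also \cite{HLZZ}. All these proofs are long. The purpose of this paper is to show that the theorem of \cite{CMSZ} has an elementary one.

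\subsection{Statement of the main result}

Let $L>0$, $\Omega := (0,L)\times(-1,1)$ and $\Gamma_\pm := (0,L)\times\{\pm1\}$. We write $(x,y)$ for the coordinates, $e_x := (1,0)$ and $\nabla^\perp := (-\p_y,\p_x)$. The velocity $u=(u_1,u_2)$ obeys
\begin{equation}\label{eq:ns}
 \left\{
 \begin{aligned}
  \p_t u + (u\cdot\nabla)u + \nabla p - \Delta u &= f_g && \text{in } (0,T)\times\Omega,\\
  \diverg u &= 0 && \text{in } (0,T)\times\Omega,\\
  u &= 0 && \text{on } (0,T)\times\Gamma_\pm.
 \end{aligned}
 \right.
\end{equation}
Nothing is prescribed on the vertical sides, where the trace of $u$ is the control. Let $\ldiv(\Omega)$ be the space of square integrable divergence-free fields tangent to $\Gamma_\pm$. Their flux through the vertical sides need not vanish.

\begin{theorem}[{\cite[Theorem 1]{CMSZ}}]\label{thm:main}
Let $T>0$, $u_*\in\ldiv(\Omega)$, $k\in\N$ and $\eta>0$. There exist a force $f_g$ with
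\begin{equation}
 \|f_g\|_{L^1((0,T);H^k(\Omega))}\le\eta
\end{equation}
and a weak Leray solution $u\in C^0([0,T];\ldiv(\Omega))\cap L^2((0,T);H^1(\Omega))$ of \eqref{eq:ns} such that $u(0)=u_*$ and $u(T)=0$.
\end{theorem}

Being a weak Leray solution means that the trace of $u$ on $\Gamma_\pm$ vanishes and that
\begin{equation}\label{eq:weak}
 \int_0^T\!\!\int_\Omega \big(-u\cdot\p_t\varphi + (u\cdot\nabla)u\cdot\varphi + \nabla u:\nabla\varphi\big)
 = \int_\Omega u_*\cdot\varphi(0) + \int_0^T\!\!\int_\Omega f_g\cdot\varphi
\end{equation}
for every divergence-free $\varphi\in C^\infty([0,T]\times\bar\Omega)$ which vanishes on $\p\Omega$ and at $t=T$.\footnote{The identity displayed in \cite{CMSZ} has $u\cdot f_g$ in place of $f_g\cdot\varphi$, and only asks $\varphi$ to be tangent to $\Gamma_\pm$. We read these as misprints. The solutions built there are, like ours, restrictions of no-slip solutions in a larger domain, and \eqref{eq:weak} is the identity that they satisfy.}

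\subsection{Comments and references}

\begin{remark}[Ideas taken from earlier work]
The overall plan is that of \cite{CMSZ}. From that paper we take the removal of high tangential frequencies by the phantom force, the horizontal flow that goes out and comes back, and the use of Hardy's inequality to exchange the steepness of the boundary layer for a tangential derivative. The last step follows \cite[Remark~1.12]{CMSZ}, credited there to a referee. Flushing is an instance of Coron's return method \cite{Coron}, and making a boundary layer decay through a moment condition is the well-prepared dissipation method of \cite{Marbach,CMS}. Energy estimates with exponential Fourier weights go back to Foias and Temam \cite{FT}. A decreasing radius and Fourier majorants are used in \cite{Chemin,CMSZ}.
\end{remark}

\begin{remark}[Comparison with the original proof]
Three changes remove most of the work.
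\begin{itemize}
 \item The quadratic term in the equation for the remainder is absorbed by the viscosity. In \cite{CMSZ} it consumes analyticity, so that the radius solves a nonlinear differential equation coupled to the solution, and the estimate is closed by paraproducts in Besov spaces. Here the radius is explicit and the estimate is in $L^2$.
 \item The base flow is an exact solution. There is no multiscale expansion and no corrector. Since we follow it up to a time independent of the small parameter, one vanishing moment is enough.
 \item The exponential weight is capped at high frequencies. It is then a bounded operator, which applies directly to Leray solutions. No approximation scheme and no analytic estimate of the source terms are needed.
\end{itemize}
Our force is piecewise smooth in time and smooth in space. We do not try to keep it away from the walls during the flushing step, a side property noted in \cite[Remark~1.5]{CMSZ} which is not part of the theorem.
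\end{remark}

\begin{remark}[Comparison with the results without force]
The results of \cite{HLZ,LLWZ,HLZZ} are much stronger than Theorem~\ref{thm:main}; in particular \cite[Corollary~23]{HLZ} treats the rectangle with $f_g=0$. They rest on averaging of rapidly oscillating controls, oscillating boundary layers, density arguments based on unique continuation, and Carleman estimates. We use none of this, and our argument does not remove the force.
\end{remark}

\subsection{Strategy of the proof and plan of the paper}

The integer $k$ is fixed from now on. We work in the periodic channel
\[
 \cC := \T\times(-1,1), \qquad \T := \R/4L\Z,
\]
which contains $\Omega$ and its translate $G := \Omega+2Le_x = \Omega-2Le_x$. The norm and the scalar product of $L^2(\cC)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Let $H$ be the space of divergence-free fields in $L^2(\cC)$ tangent to $\p\cC$, let $V := H\cap H^1_0(\cC)$ and let $\cV := V\cap C^\infty(\bar\cC)$. We consider
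\begin{equation}\label{eq:channel}
 \p_t u + (u\cdot\nabla)u + \nabla p - \Delta u = P(t)e_x + f, \qquad \diverg u = 0, \qquad u_{|\p\cC}=0,
\end{equation}
and use two classical facts about this two-dimensional system.
\begin{itemize}
 \item[(F1)] For $u(0)\in H$ and a right-hand side in $L^2((0,t_1)\times\cC)$, there is a unique Leray solution $u\in C^0([0,t_1];H)\cap L^2((0,t_1);V)$. Moreover $\p_t u\in L^2((0,t_1);V')$. See \cite[Chapter~III, Section~3]{Temam}.
 \item[(F2)] If the right-hand side vanishes and $\|u(0)\|\le R$, then for all $t>0$ and $m\in\N$ one has $u(t)\in\cV$, $\|u(t)\|\le R$ and $\|u(t)\|_{H^m(\cC)}\le C(t,m,R)$. See \cite{Guillope,Temam82}. Since these references deal with Euclidean domains, the argument is recalled in Appendix~\ref{app}.
\end{itemize}

A \emph{trajectory of duration $t_1$} is a Leray solution of \eqref{eq:channel} on $[0,t_1]$, with $P$ and $f$ piecewise smooth in time and smooth in space. Its \emph{cost} is $\|f\|_{L^1((0,t_1);H^k(\Omega))}$. Trajectories can be concatenated, and their costs add up. The test fields of \eqref{eq:weak}, extended by zero, take values in $V$, and $P(t)e_x$ is a gradient in $\Omega$. Hence the restriction of a trajectory to $\Omega$ is a weak Leray solution of \eqref{eq:ns} with $f_g=f_{|\Omega}$.

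We expand functions on $\cC$ as $a=\sum_\xi a_\xi(y)e^{i\xi x}$, with $\xi\in\frac{\pi}{2L}\Z$, and call $a$ \emph{band-limited} if this sum is finite. A \emph{shear mode} is a function
\[
 S(y)=c\cos(\mu y), \qquad c\in\R, \quad \mu\in\tfrac\pi2+2\pi\N.
\]
It vanishes at $y=\pm1$, and $e^{-\mu^2t}S$ solves the heat equation. Its only role is to carry the flux of the data. The proof has three steps.

\begin{proposition}[Preparation of the data]\label{prop:A}
Let $\tau,\eta,\sigma>0$ and $u_*\in\ldiv(\Omega)$. There exist a shear mode $S$ and a band-limited field $g\in\cV$ with
\begin{equation}\label{eq:prepared}
 e^{-\mu^2\tau}\|Se_x\|<\sigma, \qquad \|g\|_{H^k(G)}\le\eta,
\end{equation}
and a trajectory, of duration at most $2\tau$ and cost at most $\eta$, which goes from an extension of $u_*$ to $Se_x+g$.
\end{proposition}

\begin{proposition}[Flushing]\label{prop:B}
Let $\tau\in(0,1]$, let $S$ be a shear mode and let $g\in\cV$ be band-limited. There exist trajectories $u^\e$, of duration $\tau$ and cost $\|g\|_{H^k(G)}$, such that $u^\e(0)=Se_x+g$ and $u^\e(\tau)\to e^{-\mu^2\tau}Se_x$ in $L^2(\cC)$ as $\e\to0$.
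\end{proposition}

\begin{proposition}[Small data]\label{prop:C}
Let $\tau,\eta>0$. There exists $\sigma>0$ such that every state in $H$ of norm at most $\sigma$ is joined to $0$ by a trajectory of duration at most $2\tau$ and cost at most $\eta$.
\end{proposition}

Theorem~\ref{thm:main} follows by applying these statements with $\tau:=\min(1,T/5)$ and with $\eta/3$ in place of $\eta$.
\begin{itemize}
 \item Take $\sigma$ from Proposition~\ref{prop:C}.
 \item Go from an extension of $u_*$ to $Se_x+g$ by Proposition~\ref{prop:A}.
 \item Follow $u^\e$ from Proposition~\ref{prop:B}. By \eqref{eq:prepared}, this costs at most $\eta/3$, and $\|u^\e(\tau)\|\le\sigma$ if $\e$ is small.
 \item Go to $0$ by Proposition~\ref{prop:C}, and stay there until time $T$.
\end{itemize}
The total cost is at most $\eta$, and it remains to restrict this trajectory to $\Omega$.

Propositions~\ref{prop:A} and~\ref{prop:C} are proved in Section~\ref{sec:prep}. In Section~\ref{sec:flush}, Proposition~\ref{prop:B} is reduced to an estimate on the shear flow and an estimate on the remainder. These are proved in Sections~\ref{sec:layer} and~\ref{sec:rem}.

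\section{Preparation of the data and final step}\label{sec:prep}

\subsection{Straight paths}

\begin{lemma}\label{lem:jump}
Let $a,b\in\cV$ and $\tau>0$. If $\|b-a\|_{H^k(\Omega)}<\eta$, then $a$ is joined to $b$ by a trajectory of duration at most $\tau$ and cost at most $\eta$.
\end{lemma}

\begin{proof}
On $[0,t_1]$, the field $u:=a+\frac{t}{t_1}(b-a)$ solves \eqref{eq:channel} with $p=P=0$ and
\[
 f:=\frac{b-a}{t_1}+(u\cdot\nabla)u-\Delta u.
\]
The cost is at most $\|b-a\|_{H^k(\Omega)}+C_{a,b}\,t_1$. Take $t_1$ small.
\end{proof}

\subsection{Proof of the preparation proposition}

Write $u_*=\nabla^\perp\psi_*$, where $\psi_*\in H^1(\Omega)$ is constant on $\Gamma_+$ and on $\Gamma_-$. Extend $\psi_*$ to an even, $2L$-periodic function of $x$. Then $\nabla^\perp\psi_*\in H$ extends $u_*$. Let this field evolve without force during the time $\tau$. By (F2), we reach a state $a\in\cV$ at no cost.

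The flux $q:=\int_{-1}^1a_1(x,y)\dd y$ does not depend on $x$. The shear mode $S:=\frac12q\mu\cos(\mu y)$ has integral $q$, and it satisfies the first inequality of \eqref{eq:prepared} once $\mu$ is large. Set
\[
 \psi(x,y):=\int_{-1}^y\big(S(y')-a_1(x,y')\big)\dd y'.
\]
Then $\nabla^\perp\psi=a-Se_x$, and both $\psi$ and $\nabla\psi$ vanish on $\p\cC$. Choose $\theta\in C^\infty(\T)$ equal to $1$ on $[0,L]$ and to $0$ on $[2L,3L]$. The field $\nabla^\perp(\theta\psi)$ belongs to $\cV$, equals $a-Se_x$ in $\Omega$ and vanishes in $G$. The symmetric partial sums of its Fourier series in $x$ belong to $\cV$ and converge to it in $H^k(\cC)$. So one of them, say $g$, satisfies
\[
 \|Se_x+g-a\|_{H^k(\Omega)}<\eta, \qquad \|g\|_{H^k(G)}\le\eta.
\]
Lemma~\ref{lem:jump} joins $a$ to $Se_x+g$. This proves Proposition~\ref{prop:A}. \qed

\subsection{Proof of the small data proposition}

Let $\sigma\le1$. A state of norm at most $\sigma$ evolves without force, in time $\tau$, into some $a\in\cV$. By interpolation and (F2),
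\[
 \|a\|_{H^k(\cC)}^2\le C\|a\|\,\|a\|_{H^{2k}(\cC)}\le C_{\tau,k}\,\sigma.
\]
If $C_{\tau,k}\,\sigma<\eta^2$, Lemma~\ref{lem:jump} joins $a$ to $0$. This proves Proposition~\ref{prop:C}. \qed

\section{Flushing by an exact shear flow}\label{sec:flush}

Let $\tau$, $S$ and $g$ be as in Proposition~\ref{prop:B}, and let $N$ be such that $g_\xi=0$ for $|\xi|>N$. In this section and the next, $C$ denotes constants which may depend on these data but not on $\e$. We write $d(y):=1-|y|$ for the distance to the walls.

\subsection{Construction of the trajectory}

Fix $X_1\in C^\infty(\R)$, compactly supported in $(0,1)$ and equal to $2L$ on $[\frac13,\frac23]$. Fix a non-increasing $\beta_1\in C^\infty(\R)$, equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. For $0<\e<\tau/2$, set
\[
 X(t):=X_1(t/\e), \qquad \beta(t):=\beta_1(t/\e).
\]
Away from the walls, the fluid will be displaced by about $X(t)$. It travels a distance $2L$, pauses while $g$ is erased, and comes back.

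\paragraph{Shear flow.} Let $U(t,y)$ solve
\begin{equation}\label{eq:U}
 \p_tU-\p_y^2U=\ddot X(t), \qquad U(t,\pm1)=0, \qquad U(0)=S.
\end{equation}
It is smooth on $[0,\tau]\times[-1,1]$, because $S$ is a Dirichlet eigenfunction and $X$ vanishes near $t=0$. The field $Ue_x$ is an exact solution of \eqref{eq:channel} with $P=\ddot X$ and $f=0$.

\paragraph{Transported data.} Let
\begin{equation}\label{eq:v}
 v(t,x,y):=\beta(t)\,g(x-X(t),y), \qquad f:=\p_tv+\dot X\p_xv=\dot\beta(t)\,g(x-2L,y).
\end{equation}
The last equality holds because $X=2L$ wherever $\dot\beta\ne0$. The field $v(t)$ belongs to $\cV$, has frequencies in $[-N,N]$ and vanishes for $t\ge\e$. Its spatial derivatives are bounded uniformly in $t$ and $\e$.

\paragraph{Remainder.} Let $u^\e$ be the Leray solution of \eqref{eq:channel} on $[0,\tau]$ with $P=\ddot X$, with this force $f$, and with $u^\e(0)=Se_x+g$. Since $\int|\dot\beta|=1$, its cost is $\|g\|_{H^k(G)}$. Define $r$ and $w$ by
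\[
 u^\e=Ue_x+v+r, \qquad w:=v+r.
\]
We have $(u^\e\cdot\nabla)u^\e=U\p_xw+w_2\,\p_yU\,e_x+\diverg(w\otimes w)$. By \eqref{eq:U} and \eqref{eq:v}, it follows that
\begin{equation}\label{eq:r}
 \p_tr+U\p_xr+r_2\,\p_yU\,e_x+\diverg(w\otimes w)+\nabla p-\Delta r=F, \qquad r(0)=0,
\end{equation}
where
\begin{equation}\label{eq:F}
 F:=(\dot X-U)\p_xv-v_2\,\p_yU\,e_x+\Delta v.
\end{equation}
Like $v$, the source $F$ has frequencies in $[-N,N]$ and vanishes for $t\ge\e$.

\subsection{Estimates and proof of the flushing proposition}

The shear $\p_yU$ is very large near the walls. After multiplication by $d$, however, it is integrable in time uniformly in $\e$.

\begin{lemma}[Proof in Section~\ref{sec:layer}]\label{lem:U}
There exists $K$, independent of $\e$, such that
\begin{equation}\label{eq:K}
 \int_0^\tau\|d\,\p_yU(t)\|_{L^\infty_y}\dd t\le K.
\end{equation}
Moreover, as $\e\to0$,
\begin{gather}
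 \int_0^\e\big(\|U(t)-\dot X(t)\|_{L^2_y}+\|d\,\p_yU(t)\|_{L^2_y}\big)\dd t\to0, \label{eq:thin}\\
 \|U(\tau)-e^{-\mu^2\tau}S\|_{L^2_y}\to0. \label{eq:decay}
\end{gather}
\end{lemma}

The bound \eqref{eq:K} alone makes the shear flow stable under small band-limited sources.

\begin{lemma}[Proof in Section~\ref{sec:rem}]\label{lem:r}
There exists $C_0\ge1$, depending only on $L$, with the following property. Let $U(t,y)$ be smooth and satisfy \eqref{eq:K}. Let $v$ and $F$ be smooth, with frequencies in $[-N,N]$ and $v(t)\in\cV$. Let $r\in L^2((0,\tau);V)$, with $\p_tr\in L^2((0,\tau);V')$, solve \eqref{eq:r}, where $w=v+r$. If
\begin{equation}\label{eq:E}
 E:=2C_0^2\,e^{8KN}\int_0^\tau\big(\|F\|+\|v\|^2\|\nabla v\|^2\big)\dd t<\frac1{4C_0^2},
\end{equation}
then $\|r(t)\|^2\le E$ for all $t\in[0,\tau]$.
\end{lemma}

Let us deduce Proposition~\ref{prop:B}. Since $v$ vanishes on the walls, $|v_2|\le Cd$. Hence \eqref{eq:F} gives
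\[
 \|F\|+\|v\|^2\|\nabla v\|^2\le C\big(1+\|U-\dot X\|_{L^2_y}+\|d\,\p_yU\|_{L^2_y}\big),
\]
and the left-hand side vanishes for $t\ge\e$. As $K$ and $N$ do not depend on $\e$, \eqref{eq:thin} shows that $E\to0$. By Lemma~\ref{lem:r}, $\|r(\tau)\|\to0$. Since $u^\e(\tau)=U(\tau)e_x+r(\tau)$, the conclusion follows from \eqref{eq:decay}. \qed

\section{Dissipation of the boundary layer}\label{sec:layer}

We prove Lemma~\ref{lem:U}. Let $\Phi(t,y)$ solve the heat equation on $(-1,1)$ with $\Phi(t,\pm1)=0$ and $\Phi(0)=1$. We first show that, for $m\in\{0,2\}$ and $0<t\le1$,
\begin{equation}\label{eq:Phi}
 d(y)\,|\p_t^m\p_y\Phi(t,y)|\le Ct^{-m}e^{-d(y)^2/8t}.
\end{equation}
By reflection, $\Phi(t)$ is the convolution of the heat kernel $h_t(z):=(4\pi t)^{-1/2}e^{-z^2/4t}$ with the function equal to $(-1)^j$ on $(2j-1,2j+1)$. Therefore
\[
 \p_y\Phi(t,y)=2\sum_{j\in\Z}(-1)^jh_t(y-2j+1).
\]
The distances $|y-2j+1|$ are the numbers $1\pm y+2n$ with $n\ge0$, and $1\pm y+2n\ge d(y)+2n$. Since $|z\,\p_t^mh_t(z)|\le Ct^{-m}e^{-z^2/8t}$, the left-hand side of \eqref{eq:Phi} is at most $Ct^{-m}e^{-d(y)^2/8t}\sum_{n\ge0}e^{-n^2/2t}$. This proves \eqref{eq:Phi}.

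Duhamel's formula for \eqref{eq:U}, followed by two integrations by parts, gives
\begin{align}
 U(t)-e^{-\mu^2t}S&=\int_0^t\ddot X(s)\,\Phi(t-s)\dd s && \text{for all } t, \label{eq:short}\\
 U(t)-e^{-\mu^2t}S&=\int_0^\e X(s)\,(\p_t^2\Phi)(t-s)\dd s && \text{for } t\ge2\e. \label{eq:long}
\end{align}
There is no boundary term in \eqref{eq:long} because $X$ is compactly supported in $(0,\e)$. Note that $\|\ddot X\|_{L^1}=C/\e$ and $\|X\|_{L^1}=C\e$.
\begin{itemize}
 \item By \eqref{eq:Phi} and \eqref{eq:short}, $\|d\,\p_yU(t)\|_{L^\infty_y}\le C+C/\e$ for $t\le2\e$. By \eqref{eq:Phi} and \eqref{eq:long}, $\|d\,\p_yU(t)\|_{L^\infty_y}\le C+C\e/t^2$ for $2\e\le t\le\tau$. Integrating in time gives \eqref{eq:K}.

 \item Let $\omega(\e):=\sup_{0<t\le\e}\big(\|\Phi(t)-1\|_{L^2_y}+\|d\,\p_y\Phi(t)\|_{L^2_y}\big)$. By the continuity of the heat flow in $L^2$ and by \eqref{eq:Phi}, $\omega(\e)\to0$. Since $\dot X(t)=\int_0^t\ddot X$, formula \eqref{eq:short} bounds the integrand of \eqref{eq:thin} by $C+C\omega(\e)/\e$. This gives \eqref{eq:thin}.

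 \item The function $\p_t^2\Phi$ is bounded in $L^2_y$ on $[\tau/2,\tau]$. So \eqref{eq:long} bounds the norm in \eqref{eq:decay} by $C\e$. \qed
\end{itemize}

\section{Estimate on the remainder}\label{sec:rem}

We prove Lemma~\ref{lem:r}. We use the inequalities of Hardy and Ladyzhenskaya,
\begin{align}
 \|\phi/d\|_{L^2_y}&\le2\|\p_y\phi\|_{L^2_y} && \text{for } \phi\in H^1_0(-1,1), \label{eq:hardy}\\
 2\|\phi\|_{L^4(\cC)}^2&\le C_0\|\phi\|\,\|\nabla\phi\| && \text{for } \phi\in H^1_0(\cC). \label{eq:lady}
\end{align}
The second one defines the constant $C_0\ge1$.

\subsection{A bounded exponential weight}

Set
\[
 \gamma(t):=\|d\,\p_yU(t)\|_{L^\infty_y}, \qquad \rho(t):=2\int_t^\tau\gamma\in[0,2K], \qquad M:=1+8\max_{[0,\tau]}\gamma.
\]
Let $\Lambda$ be the Fourier multiplier in $x$ with symbol $\lambda(\xi):=\min(|\xi|,M)$, and write $\tilde a:=e^{\rho(t)\Lambda}a$. With $\kappa:=e^{2KN}$, we have
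\begin{equation}\label{eq:weights}
 \|r\|\le\|\tr\|, \qquad \|\tilde F\|\le\kappa\|F\|, \qquad \|\tv\|\,\|\nabla\tv\|\le\kappa^2\|v\|\,\|\nabla v\|.
\end{equation}
The operator $\Lambda$ is symmetric and bounded on $H$, $V$ and $V'$. It commutes with derivatives and with multiplication by functions of $(t,y)$. Hence $\tr\in L^2((0,\tau);V)$ and $\p_t\tr\in L^2((0,\tau);V')$, so that $\|\tr\|^2$ is absolutely continuous and we may test \eqref{eq:r} with $e^{2\rho\Lambda}r$. The pressure and the term $U\p_xr$ do not contribute. Since $\dot\rho=-2\gamma$, we obtain
\begin{equation}\label{eq:energy}
 \frac12\ddt\|\tr\|^2+\|\nabla\tr\|^2+2\gamma\langle\Lambda\tr,\tr\rangle
 =-\langle\tr_2\,\p_yU,\tr_1\rangle+\langle e^{\rho\Lambda}(w\otimes w),\nabla\tr\rangle+\langle\tilde F,\tr\rangle.
\end{equation}

\subsection{The shear term}

For each frequency $\xi$, incompressibility reads $\p_y\tr_{2,\xi}=-i\xi\,\tr_{1,\xi}$. By \eqref{eq:hardy},
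\[
 \int_{-1}^1|\p_yU|\,|\tr_{2,\xi}|\,|\tr_{1,\xi}|\dd y
 \le\gamma\,\|\tr_{2,\xi}/d\|_{L^2_y}\|\tr_{1,\xi}\|_{L^2_y}
 \le2\gamma\,|\xi|\,\|\tr_{1,\xi}\|_{L^2_y}^2.
\]
Now $|\xi|\le\lambda(\xi)+\xi^2/M$ and $2\gamma/M\le\frac14$. Summing over $\xi$ gives
\begin{equation}\label{eq:shear}
 |\langle\tr_2\,\p_yU,\tr_1\rangle|\le2\gamma\langle\Lambda\tr,\tr\rangle+\tfrac14\|\nabla\tr\|^2.
\end{equation}
Thus the decay of the radius $\rho$ handles the frequencies below $M$, and the viscosity handles the others.

\subsection{The quadratic term}

For $a\in V$, define the scalar function $a^+:=\sum_\xi|a_\xi(y)|e^{i\xi x}$. It belongs to $H^1_0(\cC)$, with $\|a^+\|=\|a\|$ and $\|\nabla a^+\|\le\|\nabla a\|$. Since $\lambda$ is subadditive and $\rho\ge0$,
\[
 e^{\rho\lambda(\xi)}\,|(w\otimes w)_\xi|\le\sum_\zeta|\tilde w_\zeta|\,|\tilde w_{\xi-\zeta}|\le\big((\tv^++\tr^+)^2\big)_\xi.
\]
By Parseval's identity and \eqref{eq:lady},
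\begin{equation}\label{eq:quad}
 \|e^{\rho\Lambda}(w\otimes w)\|\le\|\tv^++\tr^+\|_{L^4(\cC)}^2\le C_0\big(\|\tv\|\,\|\nabla\tv\|+\|\tr\|\,\|\nabla\tr\|\big).
\end{equation}

\subsection{Conclusion}

Inserting \eqref{eq:weights}, \eqref{eq:shear} and \eqref{eq:quad} in \eqref{eq:energy} yields
\[
 \frac12\ddt\|\tr\|^2+\frac34\|\nabla\tr\|^2
 \le C_0\|\tr\|\,\|\nabla\tr\|^2+C_0\kappa^2\|v\|\,\|\nabla v\|\,\|\nabla\tr\|+\kappa\|F\|\,\|\tr\|.
\]
As long as $\|\tr\|\le1/(2C_0)$, the first term on the right is at most $\frac12\|\nabla\tr\|^2$ and the third is at most $\kappa\|F\|$. The second is at most $\frac14\|\nabla\tr\|^2+C_0^2\kappa^4\|v\|^2\|\nabla v\|^2$. Therefore
\[
 \ddt\|\tr\|^2\le2C_0^2\kappa^4\big(\|F\|+\|v\|^2\|\nabla v\|^2\big),
\]
and $\|\tr(t)\|^2\le E$ since $\tr(0)=0$. By \eqref{eq:E} and continuity, $\|\tr\|$ never reaches $1/(2C_0)$. So $\|r(t)\|^2\le\|\tr(t)\|^2\le E$ on all of $[0,\tau]$. This proves Lemma~\ref{lem:r} and completes the proof of Theorem~\ref{thm:main}. \qed

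\appendix

\section{Classical smoothing in the periodic channel}\label{app}

We recall the standard proof of (F2). Let $A$ be the Stokes operator and let $B(a,b)$ be the Leray projection of $(a\cdot\nabla)b$. We use Stokes regularity, $\|a\|_{H^{m+2}}\le C_m\|Aa\|_{H^m}$, and the bound $\|B(a,b)\|+\|B(b,a)\|\le C\|a\|_{H^2}\|b\|_{H^1}$. The energy estimates are justified on Galerkin approximations. Below, $I$ is any compact interval of $(0,\infty)$, and the bounds depend on $u$ only through $R$.

We claim that each $u^{(j)}:=\p_t^ju$ is bounded in $L^\infty(I;V)\cap L^2(I;H^2)$. For $j=0$, apply the uniform Gr\"onwall lemma to
\[
 \ddt\|\nabla u\|^2+\|Au\|^2\le C\|u\|^2\|\nabla u\|^4,
\]
using the energy identity $\|u(t)\|^2+2\int_0^t\|\nabla u\|^2=\|u(0)\|^2$. For $j\ge1$, use
\begin{equation}\label{eq:uj}
 \p_tu^{(j)}+Au^{(j)}=-\sum_{i=0}^j\binom jiB(u^{(i)},u^{(j-i)}).
\end{equation}
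If the claim holds up to $j-1$, the equation of rank $j-1$ bounds $u^{(j)}$ in $L^2(I;H)$. The right-hand side of \eqref{eq:uj} has norm at most $C\|u\|_{H^2}\|\nabla u^{(j)}\|$ plus a function bounded in $L^2(I)$. Testing with $u^{(j)}$, then with $Au^{(j)}$, and applying the uniform Gr\"onwall lemma each time proves the claim for $j$.

Thus every $u^{(j)}$ is bounded in $H^1(I;H^2)\subset C^0(I;H^2)$. If they are all bounded in $C^0(I;H^m)$ for some $m\ge2$, then \eqref{eq:uj} bounds $Au^{(j)}$ in $C^0(I;H^{m-1})$, hence $u^{(j)}$ in $C^0(I;H^{m+1})$. This gives (F2) by induction on $m$.

\end{document}
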